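\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of Mosco convergence for MCMC Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zanella, B\'edard and Kendall proved that the Dirichlet forms of
Metropolis-Hastings random walk samplers with product targets converge, in the
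sense of Mosco, to the form of an infinite-dimensional Langevin diffusion. This
paper gives a short proof. The inequality
$1\wedge xy\geq(1\wedge x)(1\wedge y)$ and Jensen's inequality reduce the
difficult half of the theorem to a fact about difference quotients in a fixed
dimension. The argument applies to every positive density with finite Fisher
information. Weak convergence of the infinite-dimensional processes follows
under the same hypothesis, so neither the H\"older condition nor the Lipschitz
condition of the original results is needed.
\end{abstract}

\noindent
\emph{2020 Mathematics Subject Classification:} 60F17; 60J22, 60J46, 65C05.\\
\emph{Key words and phrases:}
\textsc{Dirichlet form; Fisher information; Markov chain Monte Carlo (MCMC);
Metropolis-Hastings Random Walk (MHRW) sampler; Mosco convergence; optimal
scaling; weak convergence.}

\section{Introduction}

Markov chain Monte Carlo (MCMC) methods explore a probability distribution by
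running a Markov chain which leaves it invariant. The Metropolis-Hastings Random
Walk (MHRW) sampler does so by proposing a symmetric random displacement, and
accepting it with probability equal to the ratio of the new and old target
densities, truncated at $1$. Small displacements make slow progress and large
ones are mostly rejected, so their scale has to be chosen with care.

\subsection{MCMC Optimal Scaling}

\citet{RGG} analysed this choice for a product of $n$ copies of a smooth density.
If the proposal variance is $\tau^2/n$ and time is accelerated by a factor $n$,
then the first coordinate converges to a Langevin diffusion, whose speed is
greatest when about $23.4\%$ of proposals are accepted.

\citet{ZBK} recast the problem in terms of Dirichlet forms on $\R^\infty$. Their
main theorem asserts that the forms of the samplers converge in the sense of
\citet{Mosco}, provided that the Fisher information is finite and the derivative
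of the log-density obeys a H\"older and growth condition. When this derivative is
Lipschitz, they deduce weak convergence of the entire process by means of
capacity estimates. \citet{Ning} carried the Mosco approach over to Gibbs
measures on graphs.

Other methods have been developed alongside. \citet{DLMR} used martingale
problems to treat the first coordinate for less regular densities, assuming among
other things differentiability in $L^p$ mean for some $p>4$ and a sixth moment
for the derivative of the log-density. \citet{Negrea} obtained the
infinite-dimensional limit from generators, again under a Lipschitz condition.
\citet{DSZ} give a simple unified derivation of limiting acceptance rates and
squared jumping distances for many samplers; these quantities describe a single
step, and do not by themselves yield convergence of forms or processes.

\subsection{Contribution of this paper}

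We give short proofs of both theorems of \citet{ZBK}, under a weaker hypothesis.

The hard part of the original proof is the lower bound in Mosco's definition.
There a difference quotient is moved onto the product of a test function and the
$n$-dimensional acceptance probability. The resulting change in the averaged
acceptance probability must be shown to be $o(n^{-1/2})$, which is done using the
H\"older condition and a cancellation between two Gaussian integrals. Two duality
arguments then follow, according to whether the limit function has finite energy.
Proofs by generators or martingale problems need an expansion of the same
accuracy in order to find the drift.

Here no such expansion is made. We bound the acceptance probability below by the
product of the acceptance probabilities for the first $N$ coordinates and for the
remaining ones. Detailed balance and Jensen's inequality then remove the
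remaining coordinates, leaving only their mean acceptance rate. The outcome is a
non-asymptotic comparison with an $N$-dimensional sampler
(Lemma~\ref{lem:compare}). In fixed dimension the acceptance probability tends to
$1$, and can be ignored. For weak convergence, a moment bound valid for all
stationary reversible chains replaces the capacity estimates, and also constructs
the limiting process.

Our contribution is this reduction to fixed dimension; the individual tools are
known. Factorized acceptance probabilities are used as lower bounds for
pseudo-marginal chains by \citet{AV} and \citet{DPDK}, and underlie delayed
acceptance \citep{BGLR}. \citet{DPDK} also work with the acceptance-weighted
measure used below, and suggest that their bound becomes sharp for small steps.
Lemma~\ref{lem:accept} follows Le Cam's proof of local asymptotic normality
\citep[see][Theorem 7.2]{vdV}, which \citet{DLMR} applied to optimal scaling.
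Section~\ref{sec:M2} is essentially the argument of \citet{ZBK}.
Lemma~\ref{lem:fixed} is the usual test-function argument for difference
quotients; for results of this type see \citet{BBM} and \citet{Ponce}.
Lemma~\ref{lem:moment} uses the forward-backward martingale decomposition of
\citet{LZ}, in discrete time as in \citet{NPSS}. We prove all of these lemmas in
full.

\subsection{Organization of the paper}

Section~\ref{sec:overview} sets up the samplers and their forms and states the
results. Mosco convergence is proved in Section~\ref{sec:mosco}, and weak
convergence in Section~\ref{sec:weak}. Section~\ref{sec:discussion} comments on
the scope of the argument.

\section{Overview and main results}\label{sec:overview}

Let $\pi(\mathrm{d}x)=f(x)\dd x$ be a probability measure on $\R$ with
$f=e^\phi$. Our only assumption is that
\begin{equation}\label{eq:fisher}
\phi\text{ is locally absolutely continuous}
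\qquad\text{and}\qquad
\I=\int_\R\phi'(x)^2f(x)\dd x<\infty\,.
\end{equation}
\citet{ZBK} require in addition that $\phi$ be everywhere differentiable, with
\begin{equation}\label{eq:holder}
|\phi'(x+v)-\phi'(x)|\leq k\max\{|v|^\gamma,|v|^\alpha\}\,,\qquad x,v\in\R\,,
\end{equation}
for some $k>0$ and $0<\gamma<1<\alpha$. This makes $\phi$ continuously
differentiable, so their hypotheses imply \eqref{eq:fisher}. The densities
proportional to $e^{-|x|}$ and $e^{-x^4}$ satisfy \eqref{eq:fisher} but not
\eqref{eq:holder}.

For a finite vector $x$ we write $f(x)=\prod_if(x_i)$. The $L^p$ norm of a random
variable is $\|\cdot\|_p$.

\subsection{Metropolis-Hastings Random Walk Sampler}

Fix $\tau>0$ and put $\eps=\tau/\sqrt n$. Let $\X=(X_1,X_2,\dots)$ have law
$\pi^{\otimes\infty}$, and let $\W=(W_1,W_2,\dots)$ be a sequence of independent
standard normal variables, independent of $\X$. From the state $\X$, the $n$th
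sampler proposes
\[
\Y=(X_1+\eps W_1,\dots,X_n+\eps W_n,X_{n+1},X_{n+2},\dots)\,,
\]
and moves there with probability
\[
a=\psi\Big(\sum_{i=1}^n\big(\phi(Y_i)-\phi(X_i)\big)\Big)\,,
\qquad\text{where }\psi(t)=1\wedge e^t\,.
\]
Otherwise it stays at $\X$. The dependence of $\eps$, $\Y$ and $a$ on $n$ is left
implicit. Iteration gives a stationary reversible Markov chain
$\{\X^{(n)}(k):k=0,1,\dots\}$ on $\R^\infty$, which carries the product topology.

\subsection{Dirichlet forms}

Let $\Hil=L^2(\R^\infty,\pi^{\otimes\infty})$, and regard
$\Hil_N=L^2(\R^N,\pi^{\otimes N})$ as the subspace of functions of the first $N$
coordinates. If $J$ is an independent Poisson process of unit rate, then the
Markov process $\{\X^{(n)}(J(nt)):t\geq0\}$ has Dirichlet form
\begin{equation}\label{eq:Phin}
\Phi_n(h)=\frac n2\,\E\Big[\big(h(\X^{(n)}(1))-h(\X^{(n)}(0))\big)^2\Big]
=\frac n2\,\E\Big[a\,\big(h(\Y)-h(\X)\big)^2\Big]\,,\qquad h\in\Hil\,.
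\end{equation}

Let $\Cyl=\bigcup_NC_0^\infty(\R^N)\subset\Hil$, where the subscript $0$
indicates compact support. The Sobolev space $S$ is the closure of $\Cyl$ under
the norm $\|h\|_S^2=\|h\|_\Hil^2+\E|\nabla h(\X)|^2$. That is, $h\in S$ if there
are $u_k\in\Cyl$ such that $u_k\to h$ in $\Hil$ and $\nabla u_k$ converges in
$L^2(\pi^{\otimes\infty};\ell^2)$; the latter limit is called $\nabla h$. The
limiting form is
\begin{equation}\label{eq:Phi}
\Phi(h)=\begin{cases}
\tfrac12\tau^2c(\tau)\,\E|\nabla h(\X)|^2&\text{if }h\in S\,,\\
\infty&\text{if }h\in\Hil\setminus S\,,
\end{cases}
\end{equation}
where, with $\sigma^2=\tau^2\I$ and $F$ the standard normal distribution
function,
\[
c(\tau)=\E\,\psi(\sigma W_1-\sigma^2/2)=2F(-\sigma/2)>0\,.
\]
We record two standard properties of $S$.

\begin{lem}\label{lem:sobolev}
\emph{(a)} If $g\in\Hil_N$ has a distributional gradient which is square
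integrable under $\pi^{\otimes N}$, then $g\in S$, with that gradient.

\emph{(b)} The form $\Phi$ is well defined and closed. In particular
$\Phi(h)\leq\liminf_k\Phi(h_k)$ whenever $h_k\to h$ in $\Hil$.
\end{lem}

\begin{proof}
(a) Take $\chi\in C_0^\infty(\R^N)$ equal to $1$ near the origin. Then
$\chi(\cdot/R)g\to g$ in the norm $\|\cdot\|_S$ as $R\to\infty$. Each
$\chi(\cdot/R)g$ is in turn the limit of its mollifications, because $f$ is
bounded away from $0$ and $\infty$ on compact sets.

(b) For $u\in\Cyl$ and $v\in C_0^\infty(\R^N)$ with $N\geq i$, integration by
parts gives
$\langle\partial_iu,v\rangle_\Hil=-\langle u,\partial_iv+\phi'(x_i)v\rangle_\Hil$.
This identity passes to limits in $u$, and such $v$ are dense in $\Hil$, so
$\nabla h$ is determined by $h$. By (a), $S$ is also the closure of the linear
span of $\Cyl$. It is therefore a Hilbert space, which means that $\Phi$ is
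closed. The last assertion follows from weak compactness of balls in $S$.
\end{proof}

\subsection{Mosco convergence of forms}

\begin{defn}[\citealp{Mosco}, Definition 2.1.1]
Forms $\Phi_n$ on $\Hil$ converge to a form $\Phi$ in the sense of Mosco, written
$\Phi_n\stackrel{M}{\to}\Phi$, when:
\begin{itemize}
\item[(M1)] $\liminf_n\Phi_n(h_n)\geq\Phi(h)$ whenever $h_n\to h$ weakly in
$\Hil$;
\item[(M2)] each $h\in\Hil$ is the strong limit of a sequence $h_n$ with
$\limsup_n\Phi_n(h_n)\leq\Phi(h)$.
\end{itemize}
\end{defn}

A densely defined closed form determines a contraction semigroup on $\Hil$. Mosco
convergence of such forms is equivalent to strong convergence of their
semigroups, uniformly on bounded time intervals \citep[Corollary 2.6.1]{Mosco}.
We write $T^{(n)}_t$ and $T_t$ for the semigroups of \eqref{eq:Phin} and
\eqref{eq:Phi}.

\subsection{Results of the paper}

The first result is the main theorem of \citet[Section 2.5]{ZBK}, with condition
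\eqref{eq:holder} removed.

\begin{thm}\label{thm:mosco}
If \eqref{eq:fisher} holds, then the forms \eqref{eq:Phin} and \eqref{eq:Phi}
satisfy $\Phi_n\stackrel{M}{\to}\Phi$.
\end{thm}

Condition (M2) is proved in Section~\ref{sec:M2} and condition (M1) in
Section~\ref{sec:M1}. Mosco's equivalence then gives the following.

\begin{cor}\label{cor:semigroups}
If \eqref{eq:fisher} holds, then
$\sup_{0<t\leq t_0}\|T^{(n)}_th-T_th\|_\Hil\to0$ for all $h\in\Hil$ and $t_0>0$.
\end{cor}

The second result, proved in Section~\ref{sec:weak}, was obtained by \citet{ZBK}
for Lipschitz $\phi'$.

\begin{thm}\label{thm:weak}
Suppose that \eqref{eq:fisher} holds. There is a Markov process $\X^\infty$ with
continuous paths in $\R^\infty$, initial law $\pi^{\otimes\infty}$ and semigroup
$T_t$, and it is unique in law. Both $\{\X^{(n)}(J(nt)):t\geq0\}$ and
$\{\X^{(n)}(\lfloor nt\rfloor):t\geq0\}$ converge weakly to $\X^\infty$ in the
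Skorokhod space $D([0,\infty),\R^\infty)$.
\end{thm}

The scale $\tau$ enters \eqref{eq:Phi} only through the speed $\tau^2c(\tau)$. As
in \citet{RGG}, this is largest at $\tau\approx2.38/\sqrt\I$, where
$c(\tau)\approx0.234$.

\section{Mosco convergence for Metropolis-Hastings Random Walks}\label{sec:mosco}

Fix $N\geq1$ and let $n>N$. Split the coordinates into the blocks
$A=\{1,\dots,N\}$ and $B=\{N+1,N+2,\dots\}$, so that $(\X_A,\Y_A)$ and
$(\X_B,\Y_B)$ are independent. Set
\[
\Delta_A=\sum_{i=1}^N\big(\phi(Y_i)-\phi(X_i)\big)\,,\qquad
\Delta_B=\sum_{i=N+1}^n\big(\phi(Y_i)-\phi(X_i)\big)\,,
\]
and let $a_A=\psi(\Delta_A)$ and $a_B=\psi(\Delta_B)$ be the acceptance
probabilities of the separate blocks. The function $\psi$ takes values in
$(0,1]$, is $1$-Lipschitz, and satisfies $\psi(t+t')\geq\psi(t)\psi(t')$. Hence
\begin{equation}\label{eq:split}
a\geq a_A\,a_B\qquad\text{and}\qquad|a-a_B|\leq1\wedge|\Delta_A|\,.
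\end{equation}
The first inequality will give (M1), and the second (M2).

\subsection{Convergence of the acceptance function}

The only asymptotic information needed about block $B$ concerns
\[
r_n=\E[a_B\mid\X_B]\qquad\text{and}\qquad c_n=\E[a_B]>0\,.
\]

\begin{lem}\label{lem:accept}
As $n\to\infty$, $r_n\to c(\tau)$ in $L^2$. In particular $c_n\to c(\tau)$.
\end{lem}

\begin{proof}
Sums and maxima run over $N<i\leq n$. Put $s=\sqrt f$, so that
$s'=\frac12\phi's$ belongs to $L^2(\R)$ by \eqref{eq:fisher}. Define
\[
\rho_i=\frac{s(Y_i)}{s(X_i)}-1\,,\qquad
Z_i=\tfrac12\phi'(X_i)W_i\,,\qquad
\delta_i=\rho_i-\eps Z_i\,.
\]
These triples are independent and identically distributed, with $\E Z_i=0$ and
$\E Z_i^2=\I/4$. Continuity of translation in $L^2(\R)$ and dominated convergence
give
\begin{equation}\label{eq:delta}
\begin{aligned}
n\,\E\delta_i^2
&=\tau^2\,\E\int_\R\Big(\frac{s(x+\eps W_1)-s(x)}{\eps}-W_1s'(x)\Big)^2\dd x\\
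&\leq\tau^2\,\E\Big[W_1^2\int_0^1
\|s'(\cdot+t\eps W_1)-s'\|_{L^2(\R)}^2\dd t\Big]\longrightarrow0\,.
\end{aligned}
\end{equation}
By the strong law of large numbers, $\sum(\eps Z_i)^2\to\sigma^2/4$ almost
surely. The same law gives $Z_n^2/n\to0$, and so $\max|\eps Z_i|\to0$. Since
$\E\sum\delta_i^2\to0$, the triangle inequality shows that
\[
\sum\rho_i^2\to\sigma^2/4\qquad\text{and}\qquad\max|\rho_i|\to0
\qquad\text{in probability.}
\]
Next, $\E(1+\rho_i)^2=\E\int f(x+\eps W_i)\dd x=1$, so
$\E\delta_i=\E\rho_i=-\frac12\E\rho_i^2$. By \eqref{eq:delta} we have
$n\,\E\rho_i^2\to\sigma^2/4$, and the variance of $\sum\delta_i$ tends to $0$.
Hence $\sum\delta_i\to-\sigma^2/8$ in probability. As
$2\log(1+\rho)=2\rho-\rho^2+O(|\rho|^3)$ for $|\rho|\leq\frac12$, we obtain
\[
\Delta_B=2\sum\log(1+\rho_i)=G_n-\sigma^2/2+o_P(1)\,,
\qquad\text{where }G_n=\eps\sum\phi'(X_i)W_i\,.
\]
Because $\psi$ is bounded and Lipschitz, it follows that
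$r_n-\E[\psi(G_n-\sigma^2/2)\mid\X_B]\to0$ in $L^2$. Given $\X_B$, the variable
$G_n$ is centred normal with variance $\eps^2\sum\phi'(X_i)^2$, which tends to
$\sigma^2$ almost surely. So the last conditional expectation tends to $c(\tau)$
almost surely and, being bounded, in $L^2$.
\end{proof}

\subsection{Proving the second Mosco condition (M2)}\label{sec:M2}

Let $u\in C_0^\infty(\R^N)$. The quotient $Q_n=(u(\Y_A)-u(\X_A))/\eps$ is
independent of $a_B$, is bounded in modulus by $\|\nabla u\|_\infty|\W_A|$, and
tends to $\W_A\cdot\nabla u(\X_A)$. Also $\Delta_A\to0$, since $\phi$ is
continuous. By \eqref{eq:split}, dominated convergence and
Lemma~\ref{lem:accept},
\[
\Phi_n(u)=\tfrac12\tau^2\,\E[a\,Q_n^2]
=\tfrac12\tau^2c_n\,\E[Q_n^2]+o(1)\longrightarrow\Phi(u)\,.
\]
As $N$ is arbitrary, this holds for all $u\in\Cyl$. Given $h\in S$, take
$u_k\in\Cyl$ converging to $h$ in $S$, and choose $n_1<n_2<\dots$ such that
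$|\Phi_n(u_k)-\Phi(u_k)|\leq1/k$ for $n\geq n_k$. Setting $h_n=u_k$ for
$n_k\leq n<n_{k+1}$ gives $h_n\to h$ and $\Phi_n(h_n)\to\Phi(h)$. If $h\notin S$
then $\Phi(h)=\infty$, and we may take $h_n=h$.

\subsection{Proving the first Mosco condition (M1)}\label{sec:M1}

We compare $\Phi_n$ with the form of the sampler which uses block $A$ alone,
\[
\Psi_n(g)=\frac n2\,\E\Big[a_A\big(g(\Y_A)-g(\X_A)\big)^2\Big]\,,
\qquad g\in\Hil_N\,.
\]
Define $P_n:\Hil\to\Hil_N$ by averaging over block $B$, weighted by its
acceptance probability:
\[
P_nh(x)=\frac{\E[a_B\,h(x,\X_B)]}{c_n}=\frac{\E[r_n\,h(x,\X_B)]}{c_n}\,,
\qquad x\in\R^N\,.
\]

\begin{lem}\label{lem:compare}
For all $n>N$ and $h\in\Hil$, we have $\Phi_n(h)\geq c_n\Psi_n(P_nh)$.
\end{lem}

\begin{proof}
When weighted by $a_B$, the law of $(\X_B,\Y_B)$ is symmetric. This is detailed
balance: on the coordinates $N+1,\dots,n$ its density at $(z,z')$ is
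$f(z)\wedge f(z')$ times a centred Gaussian density in $z'-z$, and the later
coordinates do not move. So $\X_B$ may be replaced by $\Y_B$ in the first formula
for $P_nh$. For almost all $x,y\in\R^N$, Jensen's inequality for the probability
weight $a_B/c_n$ now gives
\[
\big(P_nh(y)-P_nh(x)\big)^2
=\Big(\E\Big[\frac{a_B}{c_n}\big(h(y,\Y_B)-h(x,\X_B)\big)\Big]\Big)^2
\leq\E\Big[\frac{a_B}{c_n}\big(h(y,\Y_B)-h(x,\X_B)\big)^2\Big]\,.
\]
Integrate in $(x,y)$ against the law of $(\X_A,\Y_A)$ weighted by $a_A$. By
independence of the blocks and \eqref{eq:split},
\[
c_n\Psi_n(P_nh)\leq\frac n2\,\E\Big[a_Aa_B\big(h(\Y)-h(\X)\big)^2\Big]
\leq\Phi_n(h)\,.\qedhere
\]
\end{proof}

What remains is a statement in the fixed dimension $N$.

\begin{lem}\label{lem:fixed}
If $g_n\to g$ weakly in $\Hil_N$, then $c(\tau)\liminf_n\Psi_n(g_n)\geq\Phi(g)$.
\end{lem}

\begin{proof}
The density $p(x,w)$ of $(\X_A,\W_A)$ is continuous and positive on $\R^{2N}$,
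and $a_A=1\wedge\big(f(x+\eps w)/f(x)\big)$ tends to $1$ uniformly on compact
sets. We have
\[
\Psi_n(g_n)=\tfrac12\tau^2\,\|\sqrt{a_A}\,q_n\|_{L^2(p)}^2\,,
\qquad\text{where }q_n(x,w)=\frac{g_n(x+\eps w)-g_n(x)}{\eps}\,.
\]
We may suppose that $L=\liminf_n\Psi_n(g_n)$ is finite. Pass to a subsequence
along which $\Psi_n(g_n)\to L$ and $\sqrt{a_A}\,q_n$ converges weakly in
$L^2(p)$. The limit $q$ satisfies $\frac12\tau^2\|q\|_{L^2(p)}^2\leq L$.

To identify $q$, take $\xi\in C_0^\infty(\R^{2N})$ and translate $x$:
\[
\iint q_n\,\xi\dd x\dd w
=\iint g_n(x)\,\frac{\xi(x-\eps w,w)-\xi(x,w)}{\eps}\dd x\dd w\,.
\]
The left side is the $L^2(p)$ inner product of $\sqrt{a_A}\,q_n$ with
$\xi/(p\sqrt{a_A})$, and the latter function converges uniformly to $\xi/p$. On
the right, the quotients converge uniformly and are supported in a fixed compact
set, on which $g_n\to g$ weakly in $L^2$. Therefore
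\begin{equation}\label{eq:identify}
\iint q\,\xi\dd x\dd w=-\iint g(x)\;w\cdot\nabla_x\xi(x,w)\dd x\dd w\,.
\end{equation}
Choose $\xi(x,w)=\xi_1(x)\xi_2(w)$, with $\int w\,\xi_2(w)\dd w$ equal to the
$i$th unit vector. Then \eqref{eq:identify} says that the distributional
derivative $\partial_ig$ is the locally square integrable function
$\int q(\cdot,w)\xi_2(w)\dd w$. For general $\xi$, \eqref{eq:identify} now gives
$q(x,w)=w\cdot\nabla g(x)$ almost everywhere, whence
$\E|\nabla g(\X_A)|^2=\|q\|_{L^2(p)}^2<\infty$. By Lemma~\ref{lem:sobolev}(a),
$g\in S$ and $\Phi(g)\leq c(\tau)L$.
\end{proof}

To prove (M1), let $h_n\to h$ weakly in $\Hil$. Write $\Pi_N$ for the orthogonal
projection onto $\Hil_N$, so that $\Pi_Nh(x)=\E[h(x,\X_B)]$. Weakly convergent
sequences are bounded, so the Cauchy-Schwarz inequality and
Lemma~\ref{lem:accept} give
\[
\|P_nh_n-\Pi_Nh_n\|_\Hil\leq\|r_n/c_n-1\|_2\,\|h_n\|_\Hil\longrightarrow0\,.
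\]
Thus $P_nh_n\to\Pi_Nh$ weakly in $\Hil_N$. Since $c_n\to c(\tau)>0$,
Lemmas~\ref{lem:compare} and~\ref{lem:fixed} yield
\[
\liminf_{n\to\infty}\Phi_n(h_n)
\;\geq\;c(\tau)\liminf_{n\to\infty}\Psi_n(P_nh_n)
\;\geq\;\Phi(\Pi_Nh)\,.
\]
Finally let $N\to\infty$. Then $\Pi_Nh\to h$ in $\Hil$, so
$\liminf_N\Phi(\Pi_Nh)\geq\Phi(h)$ by Lemma~\ref{lem:sobolev}(b), whether or not
$h\in S$. This proves (M1), and with it Theorem~\ref{thm:mosco}.\qed

\section{Weak convergence}\label{sec:weak}

Corollary~\ref{cor:semigroups} identifies the limit, so the main task is
tightness. Like \citet{DLMR}, we work with linearly interpolated paths. The
moment bound below uses only reversibility and the size of a single step.

\begin{lem}\label{lem:moment}
There is a universal constant $C$ such that, for all $j,m,n\geq1$,
\[
\big\|X^{(n)}_j(m)-X^{(n)}_j(0)\big\|_4\leq C\tau\sqrt{m/n}\,.
\]
\end{lem}

\begin{proof}
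Drop the superscript $(n)$. Let $D_k=X_j(k)-X_j(k-1)$ and
$b(x)=\E[D_1\mid\X(0)=x]$. Both $D_k$ and $b(\X(k))$ have $L^4$ norm at most
$\eps\|W_1\|_4$. Consider
\[
M=\sum_{k=1}^m\big(D_k-b(\X(k-1))\big)\,,\qquad
M^*=\sum_{k=1}^m\big(-D_k-b(\X(k))\big)\,.
\]
Reversing the path $\X(0),\dots,\X(m)$ turns $M$ into $M^*$, so these have the
same law. The summands $d_k$ of $M$ are martingale differences, and the inequality
of \citet{Burkholder} states that $\|M\|_4^2\leq C_1\|\sum d_k^2\|_2$ for a
universal $C_1$. Hence
$\|M\|_4^2\leq C_1\sum\|d_k\|_4^2\leq4C_1m\eps^2\|W_1\|_4^2$. The lemma follows
from the identity
\[
2\big(X_j(m)-X_j(0)\big)=M-M^*+b(\X(0))-b(\X(m))\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\V^{(n)}$ be the piecewise linear process with
$\V^{(n)}(k/n)=\X^{(n)}(k)$. Split an interval $[t,t']$ at its first and last
grid points, if it has any. Stationarity and Lemma~\ref{lem:moment} bound each of
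the at most three increments by $C\tau|t'-t|^{1/2}$ in $L^4$, so
\[
\E\big|V^{(n)}_j(t')-V^{(n)}_j(t)\big|^4\leq(3C\tau)^4\,|t'-t|^2\,.
\]
By Kolmogorov's criterion \citep[Theorem XIII.1.8]{RY}, such a bound and a fixed
initial law imply that $\{V^{(n)}_j\}_n$ is tight in $C([0,\infty),\R)$.
Therefore $\{\V^{(n)}\}_n$ is tight in the countable product of these spaces,
which is $C([0,\infty),\R^\infty)$. Let $\V$ be its weak limit along some
subsequence.

The two processes in the theorem are $\V^{(n)}\circ\theta_n$, with
$\theta_n(t)=J(nt)/n$ and $\theta_n(t)=\lfloor nt\rfloor/n$ respectively. In both
cases $\theta_n(t)\to t$ locally uniformly, in probability. Tightness controls
the moduli of continuity of $\V^{(n)}$, so each coordinate of
$\V^{(n)}\circ\theta_n-\V^{(n)}$ tends to $0$ in the same sense. Along the
subsequence, both processes thus converge to $\V$, in the Skorokhod space and in
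finite-dimensional distributions.

Let $0\leq t_0<\dots<t_k$, and let $u_0,\dots,u_k$ be bounded continuous
functions on $\R^\infty$. By the Markov property and stationarity,
\[
\E\prod_{i=0}^ku_i\big(\X^{(n)}(J(nt_i))\big)
=\Big\langle u_0,\;T^{(n)}_{t_1-t_0}\big(u_1\cdots
T^{(n)}_{t_k-t_{k-1}}u_k\big)\Big\rangle_\Hil\,.
\]
The operators $T^{(n)}_t$ are contractions, and they converge strongly by
Corollary~\ref{cor:semigroups}. So the same formula holds for $\V$, with $T$ in
place of $T^{(n)}$. It says precisely that $\V$ is a Markov process with initial
law $\pi^{\otimes\infty}$ and semigroup $T_t$, and it determines the law of $\V$.
All subsequential limits therefore coincide, and we may take $\X^\infty=\V$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof separates the two limits which are taken together in optimal scaling.
Growth of the dimension matters only through Lemma~\ref{lem:accept}, which says
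that the conditional acceptance rate becomes constant. Shrinking of the step size
is handled by Lemma~\ref{lem:fixed}, whose proof needs only continuity and
positivity of $f$. The drift of the limiting diffusion is never computed, since
it is already encoded in the form and its reference measure. \citet{ZBK} expected
condition \eqref{eq:holder} to be unnecessary, and asked whether the smoothness
demanded by the Dirichlet form approach could be lowered.
Theorems~\ref{thm:mosco} and~\ref{thm:weak} confirm both points.

We have kept the other restrictions of that paper. The density is positive,
whereas \citet{DLMR} also treat densities supported on an interval. The chains
start in equilibrium, which is essential to Lemma~\ref{lem:moment}. The target is
a product, which supplies the independence used in Lemma~\ref{lem:compare}. We do
not know whether a conditional version of that lemma would similarly shorten the
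treatment of Gibbs measures in \citet{Ning}.

\begin{thebibliography}{99}

\bibitem[Andrieu and Vihola(2015)]{AV}
Andrieu, C. and M. Vihola (2015).
Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms.
\emph{Ann. Appl. Probab.} 25, 1030--1077.

\bibitem[Banterle et~al.(2019)]{BGLR}
Banterle, M., C. Grazian, A. Lee, and C.~P. Robert (2019).
Accelerating Metropolis-Hastings algorithms by delayed acceptance.
\emph{Found. Data Sci.} 1, 103--128.

\bibitem[Bourgain et~al.(2001)]{BBM}
Bourgain, J., H. Brezis, and P. Mironescu (2001).
Another look at Sobolev spaces.
In \emph{Optimal Control and Partial Differential Equations}, 439--455. IOS Press.

\bibitem[Burkholder(1973)]{Burkholder}
Burkholder, D.~L. (1973).
Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1, 19--42.

\bibitem[Dobson et~al.(2026)]{DSZ}
Dobson, P., J.~M. Sanz-Serna, and K.~C. Zygalakis (2026).
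Optimal scaling of MCMC algorithms: the Hamiltonian approach.
arXiv:2607.00586.

\bibitem[Doucet et~al.(2015)]{DPDK}
Doucet, A., M.~K. Pitt, G. Deligiannidis, and R. Kohn (2015).
Efficient implementation of Markov chain Monte Carlo when using an unbiased
likelihood estimator.
\emph{Biometrika} 102, 295--313.

\bibitem[Durmus et~al.(2017)]{DLMR}
Durmus, A., S. Le~Corff, E. Moulines, and G.~O. Roberts (2017).
Optimal scaling of the random walk Metropolis algorithm under $L^p$ mean
differentiability.
\emph{J. Appl. Probab.} 54, 1233--1260.

\bibitem[Lyons and Zheng(1988)]{LZ}
Lyons, T.~J. and W. Zheng (1988).
A crossing estimate for the canonical process on a Dirichlet space and a
tightness result.
\emph{Ast\'erisque} 157--158, 249--271.

\bibitem[Mosco(1994)]{Mosco}
Mosco, U. (1994).
Composite media and asymptotic Dirichlet forms.
\emph{J. Funct. Anal.} 123, 368--421.

\bibitem[Naor et~al.(2006)]{NPSS}
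Naor, A., Y. Peres, O. Schramm, and S. Sheffield (2006).
Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces.
\emph{Duke Math. J.} 134, 165--197.

\bibitem[Negrea(2019)]{Negrea}
Negrea, J. (2019).
Optimal scaling and shaping of random walk Metropolis via diffusion limits of
block-i.i.d. targets.
arXiv:1902.06603.

\bibitem[Ning(2022)]{Ning}
Ning, N. (2022).
Convergence of Dirichlet forms for MCMC optimal scaling with dependent target
distributions on large graphs.
arXiv:2210.17042.

\bibitem[Ponce(2004)]{Ponce}
Ponce, A.~C. (2004).
A new approach to Sobolev spaces and connections to $\Gamma$-convergence.
\emph{Calc. Var. Partial Differential Equations} 19, 229--255.

\bibitem[Revuz and Yor(1999)]{RY}
Revuz, D. and M. Yor (1999).
\emph{Continuous Martingales and Brownian Motion} (3rd ed.). Springer.

\bibitem[Roberts et~al.(1997)]{RGG}
Roberts, G.~O., A. Gelman, and W.~R. Gilks (1997).
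Weak convergence and optimal scaling of random walk Metropolis algorithms.
\emph{Ann. Appl. Probab.} 7, 110--120.

\bibitem[van~der Vaart(1998)]{vdV}
van~der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Zanella et~al.(2017)]{ZBK}
Zanella, G., M. B\'edard, and W.~S. Kendall (2017).
A Dirichlet form approach to MCMC optimal scaling.
\emph{Stochastic Process. Appl.} 127, 4053--4082. arXiv:1606.01528.

\end{thebibliography}

\end{document}
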